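\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
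\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\TC}{{\rm Tr}}

\begin{document}

\title{Quantization of the weak invariants of topological insulators\\ at strong disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak Chern numbers of an insulator with a spectral gap lie in the image of a $K$-group under a trace. We prove that the same holds in a mobility gap, for finite-range Hamiltonians with independent, identically distributed disorder. All Chern numbers of positive degree are then those of a single $K$-theory class of the algebra \emph{without} disorder, and they are constant under deformations that preserve the mobility gap. The dimension, the magnetic field and the single-site law are arbitrary, and both complex symmetry classes are covered. The result follows from a range theorem for symmetries in a von Neumann crossed product, whose hypothesis is met at a decay rate with optimal exponent. For even Chern numbers, a moment of order larger than the dimension of the Fermi projections on an energy interval is already sufficient. Examples show that independence cannot be replaced by ergodicity, or even by finite dependence.
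\end{abstract}

\tableofcontents

\section{Introduction}

A complex topological insulator on $\ZM^d$ has a Chern number $\Ch_I$ for each set $I\subset\{1,\dots,d\}$ of directions. Here $|I|$ is even or, in the presence of a chiral symmetry, odd. The invariant with $|I|=d$ is called strong, and those with $0<|I|<d$ are called weak. The three Hall conductances of a three-dimensional crystal are the best known weak invariants. For observables in a twisted crossed product $\Aa=\Bb\rtimes_\xi^\theta\ZM^d$, Prodan and Schulz-Baldes \cite{PS} showed that $\Ch_I$ factors as
\begin{equation}\label{eq-intro}
K_*(\Aa)\;\xrightarrow{\ \text{Kasparov product}\ }\;K_0\big(\Bb\rtimes\ZM^{I^c}\big)\;\xrightarrow{\ \Tt\ }\;\RM\;,
\end{equation}
where $I^c$ is the complement of $I$. This confines the weak invariants to a countable group, provided that the Fermi level lies in a spectral gap. They left open whether the weak invariants remain stable at strong disorder, when the Fermi level lies in localized spectrum. In that regime the Fermi projection no longer belongs to a $C^*$-crossed product, so \eqref{eq-intro} has no input.

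We answer this question for independent disorder by constructing the missing input. Let $\Bb$ describe the non-random background, so that $\Bb=\CM$ for a crystal. Let the Hamiltonian depend locally on i.i.d.\ variables and satisfy the Aizenman--Molchanov bound at the Fermi level. Theorem~\ref{th-AM} provides a class $\kappa\in K_*(\Aa)$ which has the same Chern numbers as the disordered system, for all $I\neq\emptyset$ at once. Hence
$$
\Ch_I\;\in\;\Tt\big(K_0(\Bb\rtimes\ZM^{I^c})\big)\;,
$$
exactly as for a clean system with a spectral gap. For example, the Hall conductances of a disordered crystal in $d=3$ are integers in every magnetic field, and so are the weak winding numbers of a chiral crystal in $d=2$. They cannot change unless the localization bound breaks down.

The underlying range theorem, Theorem~\ref{th-main}, does not refer to a Hamiltonian. Apart from the Sobolev condition that defines $\Ch_I$, it only requires that the ground state in a large box be approximately determined by the doubled box. For crystals this holds if the mean square error of approximation at scale $R$ is $o(R^{-d})$, whereas an error $O(R^{-d})$ is not enough. In the even case, Theorem~\ref{th-Fermi} derives this hypothesis from the spatial decay of the Fermi projections alone, with no bound on the Green function and no regularity of the single-site law.

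\section{Outline and relation to other works}

Section~\ref{sec-setup} fixes the framework and states the known results that are used. Section~\ref{sec-periodic} constructs periodic approximants, Section~\ref{sec-range} proves the range theorem and discusses its optimality, and Section~\ref{sec-appl} treats Hamiltonians.

For the strong invariant, quantization and stability in a mobility gap are well established \cite{BES,AG,PLB,PSodd,RS,Sh,St}. The proofs use an integer-valued Fredholm index. The weak invariants are instead semifinite indices \cite{PS,BS}. The closest earlier result is the Sobolev index theorem of Schulz-Baldes and Stoiber \cite{SS}, which extends this identification to mobility gaps and semimetals. Their index takes values in $\RM$, and they point out that it gives no invariance in the absence of a spectral gap. Whether weak phases are separated by delocalization is left undecided in \cite[Section 7.3]{PSbook}. Claes and Hughes \cite{CH} studied the question numerically, and observed that the index theorems for a slab of thickness $L$ only give quantization in units of $1/L$. To our knowledge, no proof of quantization or stability of weak invariants in a mobility gap was available.

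Our proof also starts from quantization in fractional units, for samples of period $L$. Chern numbers of positive degree do not change when the disorder is resampled in a small part of the unit cell. By independence, a typical sample of period $L$ can be turned into a typical sample of period $2L$ in a bounded number of such steps. The typical Chern numbers at period $L$ are therefore \emph{exactly} equal to their infinite-volume limit. Comparing the periods $L$ and $L+1$ then removes the denominators.

Several ingredients have precedents. Periodic approximants are the basis of Prodan's numerical method \cite{Pr}. Our locality condition is modelled on the VMO condition in the degree theory of Brezis and Nirenberg \cite{BN}. The role of independence is analogous to the rigidity of cocycles and height functions in \cite{Sch,HSW,CT}. The resolvent estimates of Section~\ref{sec-AM} follow \cite{AG,RS}. Germinet and Klein \cite{GK} showed that, given a Wegner estimate, decay of the Fermi projections characterizes localization. Section~\ref{sec-Fermi} uses a different argument and has a different conclusion.

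\section{Crossed products with independent disorder}\label{sec-setup}

Throughout, $d\geq2$, $|x|$ is the maximum norm and $B_R=\{x\in\ZM^d:|x|\leq R\}$. We write $\chi_{y,R}$ for the indicator function of $y+B_R$, and $\chi_R=\chi_{0,R}$. Constants $C$ may change from line to line.

\subsection{Periodic operators and their Chern numbers}

Let $\Bb$ be a separable unital $C^*$-algebra with a $\ZM^d$-action $\xi$ and a faithful invariant tracial state, acting on its GNS space $\Hh$. We consider bounded operators $T$ on $\ell^2(\ZM^d)\otimes\CM^N\otimes\Hh$ with entries $T(x,y)\in M_N(\Bb'')$. Such an operator is \emph{$\Bb$-valued} if its entries lie in $M_N(\Bb)$, and it has \emph{range $r$} if they vanish for $|x-y|>r$. The induced trace on $M_N(\Bb'')$ is denoted by $\tr$, and $\Tr T=\sum_x\tr T(x,x)$. For a real antisymmetric matrix $\theta$, the magnetic translations are the automorphisms
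$$
\alpha_z(T)(x+z,y+z)\;=\;e^{\imath(x-y,\theta z)}\,\xi_{-z}\big(T(x,y)\big)\;,\qquad z\in\ZM^d\;.
$$

\begin{definition}
For $L\in\NM$, let $\Aa_L$ be the norm closure of the $\Bb$-valued operators of finite range that are fixed by $\alpha_z$ for all $z\in L\ZM^d$. The matrix size $N$ is suppressed in the notation. The trace per unit volume and the derivations on $\Aa_L$ are
$$
\Tt(T)=L^{-d}\sum_{x\in[0,L)^d}\tr T(x,x)\;,\qquad(\partial_jT)(x,y)=-\imath(x_j-y_j)\,T(x,y)\;.
$$
\end{definition}

The inclusion $\Aa_L\subset\Aa_{2L}$ preserves $\Tt$ and $\partial_j$. The algebra $\Aa=\Aa_1$ is the crossed product $\Bb\rtimes^\theta_\xi\ZM^d$ in the representation of \cite[Section 7.2]{PS}.

The two symmetry classes are treated together. In the \emph{even case} $J=1$, and an invertible self-adjoint $T\in\Aa_L$ defines the class $[T]\in K_0(\Aa_L)$ of its negative spectral projection. In the \emph{odd case} $J={\rm diag}(1,-1)$ on $\CM^N$, we require $JTJ=-T$, and $[T]\in K_1(\Aa_L)$ is the class of the lower left block of $T$. A set $I\subset\{1,\dots,d\}$ is \emph{admissible} if it is non-empty and $k=|I|$ has the parity of the case considered. For such $I$ put
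\begin{equation}\label{eq-zeta}
\zeta_I(T)\;=\;\Lambda_k\sum_p(-1)^p\,\Tt\big(J\,T\,\partial_{p(1)}T\cdots\partial_{p(k)}T\big)\;,
\end{equation}
where $p$ runs over the bijections $\{1,\dots,k\}\to I$ and
$$
\Lambda_k=-\frac{(2\pi\imath)^{k/2}}{2^{k+1}(k/2)!}\quad(k\text{ even})\;,\qquad
\Lambda_k=\frac{\imath\,(-\imath\pi)^{(k-1)/2}}{2\;k!!}\quad(k\text{ odd})\;.
$$
For smooth invertible $T$, the number $\Ch_I(T)=\zeta_I(\sgn T)$ is the Chern number, normalized as in \cite{PSbook}. We use the following known facts.

\begin{proposition}\label{pr-known}
\begin{enumerate}[\rm (i)]
\item {\rm\cite{Co}} The number $\Ch_I(T)$ depends only on $[T]$, and $\Ch_I$ defines a homomorphism $K_*(\Aa_L)\to\RM$.
\item {\rm\cite[Sections 7, 8]{PS}} On $K_*(\Aa)$ this homomorphism factors as in \eqref{eq-intro}, the product being taken with the Dirac cycle of the directions in $I$.
\item {\rm\cite{El}, \cite[Section 5.7]{PSbook}} If $\Bb=\CM$, then for each $\kappa\in K_*(\Aa)$ there are integers $n_I$ such that
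\begin{equation}\label{eq-Elliott}
\Ch_I(\kappa)\;=\;n_I\,+\!\!\sum_{I'\supsetneq I,\ |I'\setminus I|\text{ even}}\!\!\pm\,n_{I'}\,{\rm Pf}\big(\theta_{I'\setminus I}/\pi\big)\;.
\end{equation}
Here $\theta_{I'\setminus I}$ is the principal submatrix, and the signs depend only on $I$ and $I'$.
\end{enumerate}
\end{proposition}

Let $T$ have range $r$, and tile $\ZM^d$ by cubes $Q$ of side $r$. Then $T$ is the sum over $n\in\{-1,0,1\}^d$ of the orthogonal sums $\sum_Q\chi_QT\chi_{Q+rn}$. Consequently, for every Lipschitz function $\phi$ on $\ZM^d$,
\begin{equation}\label{eq-blocks}
\|T\|\leq3^d\sup_Q\|\chi_QT\|\;,\qquad\|[T,\phi]\|\leq4\cdot3^d\,r\,{\rm Lip}(\phi)\,\|T\|\;.
\end{equation}

\subsection{Random operators}

Let $(\Sigma,\nu)$ be a standard probability space. Equip $\Omega=\Sigma^{\ZM^d}$ with the product measure $\PM$ and the shifts $(\tau_z\omega)_x=\omega_{x-z}$. Let $\Mm$ be the von Neumann algebra of bounded measurable families $a=(a_\omega)$ with $a_{\tau_z\omega}=\alpha_z(a_\omega)$. It has the finite trace $\Tt(a)=\EM\tr a(0,0)$ and the norms $\|a\|_k=\Tt(|a|^k)^{1/k}$. Replacing $\PM$ by the law of an $L$-periodic configuration with i.i.d.\ values in one cell gives an algebra $\Mm_L$. There $\|a\|_k^k=\EM\|a_\omega\|_k^k$, where the norm on the right is taken with the trace per unit volume. We also write $\Mm_\infty=\Mm$.

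A \emph{symmetry} is a self-adjoint unitary $F\in\Mm$, with $JFJ=-F$ in the odd case. It is \emph{$I$-Sobolev} if $\partial_jF\in L^{|I|}(\Mm)$ for all $j\in I$. Then $\Ch_I(F)=\zeta_I(F)$ is defined by \eqref{eq-zeta}.

\begin{definition}
An element $a\in\Mm$ is \emph{$r$-local} if it has range $r$ and $a(x,y)$ depends only on the restriction of $\omega$ to $(x+B_r)\cap(y+B_r)$. A random configuration is \emph{$L$-independent} if its restriction to every cube of side $L$ is i.i.d.\ with law $\nu$.
\end{definition}

The product of an $r$-local and an $r'$-local element is $(r+r')$-local, and local elements are dense in $L^k(\Mm)$ for $k<\infty$. An $r$-local element can be evaluated at any $L$-independent configuration if $2r<L$. Every identity or distribution that involves only the variables in one cube of side $L$ is then the same as under $\PM$. We write $a^{(L)}\in\Mm_L$ for the evaluation at the periodic configuration.

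\begin{definition}
Let $\EM_{y,R}$ be the conditional expectation given $\omega|_{y+B_R}$, and $\EM_R=\EM_{0,R}$. The \emph{oscillation} of a symmetry $F$ at scale $R$ is
$$
\lambda_R(F)\;=\;\EM\,\big\|\chi_R\big(F-\EM_{2R}(F)\,\chi_{2R}\big)\big\|\;.
$$
\end{definition}

Thus $\lambda_R(F)$ measures, in operator norm, how strongly $F$ in the box $B_R$ is coupled to the sites and to the random variables outside $B_{2R}$.

\section{Periodic approximants}\label{sec-periodic}

\subsection{Local approximation}

For $a\in\Mm$ set
$$
\Phi_R(a)\;=\;\frac1{|B_R|}\sum_{y\in\ZM^d}W_y\;,\qquad W_y\;=\;\chi_{y,R}\,\EM_{y,2R}(a)\,\chi_{y,2R}\;.
$$
This element is $4R$-local and has range $3R$. It is $\Bb$-valued if $a$ is, and it equals $a$ if $a$ is $R$-local. The map $\Phi_R$ commutes with the derivations. Each $W_y$ depends only on a cube of side $4R+1$, so the same formula defines a map $\Mm\to\Mm_L$ whenever $4R<L$.

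\begin{lemma}\label{le-Lp}
For $4R<L\leq\infty$ and $1\leq k\leq\infty$, the map $\Phi_R:L^k(\Mm)\to L^k(\Mm_L)$ has norm at most $2^{d/2}$. In particular:
\begin{enumerate}[\rm (i)]
\item $\|a^{(L)}\|_k\leq2^{d/2}\|a\|_k$ if $a$ is $r$-local and $4r<L$;
\item $\Phi_R(a)\to a$ in $L^k(\Mm)$ for all $a\in L^k(\Mm)$, if $k<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|W_y\|\leq\|a\|$, $\sum_y\chi_{y,R}=|B_R|$ and $\sum_y\chi_{y,2R}=|B_{2R}|\leq2^d|B_R|$. The Cauchy--Schwarz inequality gives the case $k=\infty$. For $c\in\Mm_L$ with $\|c\|\leq1$, covariance gives $\Tt(c\,\Phi_R(a))=|B_R|^{-1}\EM\Tr(cW_0)$. Conditional expectations contract the trace norm, so by the polar decomposition of $a$,
$$
|\EM\Tr(cW_0)|\;\leq\;\EM\Tr|\chi_Ra\chi_{2R}|\;\leq\;\big(\EM\Tr\chi_R|a^*|\big)^{1/2}\big(\EM\Tr\chi_{2R}|a|\big)^{1/2}\;=\;\big(|B_R|\,|B_{2R}|\big)^{1/2}\|a\|_1\;.
$$
This is the case $k=1$. The other cases follow by the non-commutative Riesz--Thorin theorem \cite{PX}. Items (i) and (ii) hold because $\Phi_R$ fixes $R$-local elements.
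\end{proof}

For a symmetry $F$, let $F_R$ be the self-adjoint part of $\Phi_R(F)$. It is $4R$-local, satisfies $\|F_R\|\leq2^{d/2}$, and anticommutes with $J$ in the odd case.

\begin{lemma}\label{le-osc}
For $R\leq R'\leq3R$, with a constant depending only on $d$,
$$
\EM\|\chi_R(F_R^2-1)\|\leq C\lambda_R(F)\;,\qquad\EM\|\chi_R(F_R-F_{R'})\|\leq C\big(\lambda_R(F)+\lambda_{R'}(F)\big)\;.
$$
\end{lemma}

\begin{proof}
Write $D=\Phi_R(F)-F=|B_R|^{-1}\sum_yE_y$ with $E_y=W_y-\chi_{y,R}F$. Then $\EM\|E_y\|=\lambda_R(F)$, and $\chi_RE_y=0$ for $|y|>2R$. Hence $\EM\|\chi_RD\|\leq2^d\lambda_R(F)$. By covariance and covering, $\chi_R$ may be replaced by $\chi_{4R}$ in such bounds at the cost of a factor $4^d$. Since $\Phi_R(F)$ has range $3R$,
$$
\|\chi_RD^*\|\;\leq\;\|\chi_{4R}D\|+\|(1-\chi_{4R})F\chi_R\|\;\leq\;\|\chi_{4R}D\|+\|E_0\|\;.
$$
Thus $\EM\|\chi_{4R}(F_R-F)\|\leq C\lambda_R(F)$. This implies the second claim. The first one follows from
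$\chi_R(F_R^2-1)=\chi_R(F_R-F)F+\chi_RF_R\,\chi_{4R}(F_R-F)$.
\end{proof}

\subsection{Surgery and transfer}

Call a self-adjoint operator $T$ \emph{flat} if $\|T^2-1\|\leq\frac14$. The next lemma is the place where $I\neq\emptyset$ is needed.

\begin{lemma}[Surgery]\label{le-surgery}
There is $M_0=M_0(d)$ with the following property. Let $T,T'\in\Aa_L$ be flat and of range $r\geq1$, with $L\geq M_0r$. Suppose that $T(x,y)=T'(x,y)$ unless both $x$ and $y$ lie in $\Gamma=z+B_r+L\ZM^d$, for some fixed $z$. Then $\Ch_I(T)=\Ch_I(T')$ for all admissible $I$.
\end{lemma}

\begin{proof}
For an integer $m$ let $\phi=\min\{1,{\rm dist}(\cdot,\Gamma)/mr\}$. For $t\in[0,1]$ put $s_t=t\phi$, $c_t=1-t\phi$ and
$$
D_t\;=\;\begin{pmatrix}c_tTc_t&s_t\\ s_t&-c_tT'c_t\end{pmatrix}\;\in\;\Aa_L\;.
$$
In the odd case $D_t$ anticommutes with $J\oplus(-J)$, and we use this grading. By \eqref{eq-blocks}, the commutators of $T$ and $T'$ with $\phi$ have norm at most $C/m$. Since $s_tT'=s_tT$, the upper right block of $D_t^2$ is $c_t[T,s_t]c_t$. Up to $C/m$, the diagonal blocks are $c_t^2T^2c_t^2+s_t^2$ and $c_t^2T'^2c_t^2+s_t^2$. Both are at least $\frac34c_t^4+s_t^2\geq\frac3{64}$, because $c_t+s_t=1$. Fix $m=m(d)$ so large that all $D_t$ are invertible. Then
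$$
\Ch_I(D_1)\;=\;\Ch_I(D_0)\;=\;\Ch_I(T)-\Ch_I(T')\;.
$$
The function $c_1$ is supported in $z+B_{(m+1)r}+L\ZM^d$. For $M_0=2m+4$, the operator $D_1$ is therefore block diagonal with respect to a periodic tiling by cubes of side $L$. The block diagonal elements of $\Aa_L$ form a matrix algebra over $\Bb$. Its $K$-theory is generated by the corner supported on $z+L\ZM^d$, and the derivations vanish on that corner. Since $I\neq\emptyset$, this gives $\Ch_I(D_1)=0$.
\end{proof}

\begin{lemma}[Transfer]\label{le-transfer}
For each $\kappa\in K_*(\Aa_L)$ there is $\kappa'\in K_*(\Aa)$ with $\Ch_I(\kappa')=L^d\Ch_I(\kappa)$ for all admissible $I$.
\end{lemma}

\begin{proof}
Let $G=\ZM^d/L\ZM^d$. For $T\in\Aa_L$, define an operator with fibre enlarged by $\ell^2(G)$ through
$$
\psi(T)(x,y)_{g,h}\;=\;\delta_{g+x,h+y}\;\alpha_{g+x}(T)(x,y)\;,\qquad g,h\in G\;.
$$
It is fixed by all $\alpha_z$. It is conjugate to $\bigoplus_{g\in G}\alpha_g(T)$ by the unitary $\delta_x\otimes\delta_g\mapsto\delta_x\otimes\delta_{g+x}$. So $\psi:\Aa_L\to M_{L^d}(\Aa)$ is a $*$-homomorphism. It commutes with the derivations, and $\Tt(\psi(T))=L^d\Tt(T)$. Take $\kappa'=\psi_*\kappa$.
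\end{proof}

\section{The range theorem}\label{sec-range}

\subsection{Statement and proof}

\begin{theorem}[Range of the Chern numbers]\label{th-main}
There is $\delta_d>0$, depending only on $d$, with the following property. Let $F\in\Mm$ be a $\Bb$-valued symmetry with
$$
\limsup_{R\to\infty}\lambda_R(F)\;<\;\delta_d\;.
$$
Then there is a class $\kappa\in K_*(\Aa)$ such that
$$
\Ch_I(F)\;=\;\Ch_I(\kappa)\;\in\;\Tt\big(K_0(\Bb\rtimes\ZM^{I^c})\big)
$$
for every admissible $I$ for which $F$ is $I$-Sobolev.
\end{theorem}

\begin{proof}
Let $M=\max\{100,5M_0\}$. For $L\geq M$ put $R=\lfloor L/M\rfloor$. If $\omega$ is $L$-periodic and $F_{R,\omega}\in\Aa_L$ is flat, let $Z_L(\omega)$ be the vector of its Chern numbers for all admissible $I$. Otherwise $Z_L(\omega)$ is undefined. We regard $Z_L$ as a random variable under the periodic i.i.d.\ law.

\medskip\noindent
\emph{Step 1: for large $L$ there is a vector $v_L$ such that $Z_L=v_L$ with probability at least $\frac9{10}$, and $v_L=v_{2L}$.} All constants in this step depend only on $d$.

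Let $a$ be $12R$-local, and let $\omega$ be $L$-independent and $2L$-periodic. By \eqref{eq-blocks} and periodicity, $\|a_\omega\|\leq3^d\|\chi_{3L}a_\omega\|$. The cube $B_{3L}$ is covered by a bounded number of cubes $y+B_R$. For each of them, $\|\chi_{y,R}a_\omega\|$ has the same law as under $\PM$. Hence
\begin{equation}\label{eq-norm}
\EM\|a_\omega\|\;\leq\;C\,\EM\|\chi_Ra\|\;.
\end{equation}

Now let $\omega$ and $\omega'$ be independent periodic i.i.d.\ configurations, of periods $L$ and $2L$. Partition $[0,2L)^d$ into boxes $Q_1,\dots,Q_n$ of side at most $R$, with $n\leq(4M+1)^d$. Let $\omega^j$ be equal to $\omega'$ on $(Q_1\cup\dots\cup Q_j)+2L\ZM^d$ and to $\omega$ elsewhere. Thus $\omega^0=\omega$ and $\omega^n=\omega'$. Every $\omega^j$ is $2L$-periodic. It is also $L$-independent, because the sites of a cube of side $L$ are distinct modulo $L$.

Put $R'=\lfloor2L/M\rfloor\leq3R$. By \eqref{eq-norm}, Lemma~\ref{le-osc} and Markov's inequality, the following hold outside an event of probability $C(\lambda_R(F)+\lambda_{R'}(F))$:
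$$
F_{R,\omega^0},\dots,F_{R,\omega^n}\text{ and }F_{R',\omega'}\text{ are flat}\;,\qquad\|F_{R,\omega'}-F_{R',\omega'}\|\leq\tfrac14\;.
$$
Suppose that they hold. The operators $F_{R,\omega^{j-1}}$ and $F_{R,\omega^j}$ differ only in entries $(x,y)$ with both $x$ and $y$ within distance $4R$ of $Q_j+2L\ZM^d$. By Lemma~\ref{le-surgery}, with $r=5R$ and period $2L$, they have the same Chern numbers. Moreover, the segment from $F_{R,\omega'}$ to $F_{R',\omega'}$ consists of invertible operators. Hence $Z_L(\omega)=Z_{2L}(\omega')$.

Choose $\delta_d$ so that the exceptional probability is at most $\frac1{10}$ for large $L$. As $\omega$ and $\omega'$ are independent, Fubini's theorem gives a vector $v_L$ with $Z_L=v_L$ with probability at least $\frac9{10}$. The three events $Z_L(\omega)=v_L$, $Z_{2L}(\omega')=v_{2L}$ and $Z_L(\omega)=Z_{2L}(\omega')$ then intersect. So $v_L=v_{2L}$.

\medskip\noindent
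\emph{Step 2: if $F$ is $I$-Sobolev, then $(v_L)_I\to\Ch_I(F)$ as $L\to\infty$.}

Put $k=|I|$ and $\|\nabla a\|_k=\sum_{j\in I}\|\partial_ja\|_k$. By Lemma~\ref{le-Lp}(ii), $\partial_jF_R\to\partial_jF$ in $L^k$ for $j\in I$, and $F_R\to F$ in $L^2$. As the $F_R$ are uniformly bounded, $F_Rc\to Fc$ and $cF_R\to cF$ in $L^k$ for each $c\in L^k$. With $Y_R=F_R^2-1$, this yields
\begin{equation}\label{eq-limits}
\zeta_I(F_R)\to\Ch_I(F)\;,\qquad\|(\partial_jF_R)\,Y_R\|_k\to0\;,\qquad\|\partial_jY_R\|_k\to0\;.
\end{equation}
For the last limit, note that $\partial_jY_R$ converges in $L^k$, that $Y_R\to0$, and that $\partial_j$ is closed.

For smooth $T,T'\in\Aa_L$ we have, with a constant independent of $L$,
\begin{equation}\label{eq-Lip}
|\zeta_I(T)-\zeta_I(T')|\;\leq\;C\big(\|T\|+\|T'\|\big)\big(\|\nabla T\|_k+\|\nabla T'\|_k\big)^{k-1}\|\nabla(T-T')\|_k\;.
\end{equation}
Indeed, replace the factors in \eqref{eq-zeta} one at a time and use H\"older's inequality. In the term where $T-T'$ is not differentiated, first integrate by parts once. The second derivatives cancel by antisymmetry.

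Let $T=F_R^{(L)}$ and $Y=Y_R^{(L)}=T^2-1$. If $T_\omega$ is flat, then $\sgn T-T=TYg(Y)$ at $\omega$, where $g(y)=((1+y)^{-1/2}-1)/y$ is analytic in the unit disc. Differentiating the power series gives, at such $\omega$,
$$
\|\nabla(\sgn T-T)\|_k\;\leq\;C\sum_{j\in I}\big(\|(\partial_jT)\,Y\|_k+\|\partial_jY\|_k\big)\;.
$$
The elements in \eqref{eq-limits} are $12R$-local and $48R<L$. By Lemma~\ref{le-Lp}(i), the $k$-th moment of the right-hand side therefore tends to zero, while $\EM\|\nabla T_\omega\|_k^k$ stays bounded. By \eqref{eq-Lip} and H\"older's inequality, the expectation of $|\Ch_I(T_\omega)-\zeta_I(T_\omega)|$ over the flat event tends to zero.

It remains to show that $\zeta_I(T_\omega)\to\Ch_I(F)$ in mean. Fix $R_0$ and let $T^0=F_{R_0}^{(L)}$. By \eqref{eq-Lip} and Lemma~\ref{le-Lp}(i), for large $L$,
$$
\EM\,|\zeta_I(T_\omega)-\zeta_I(T^0_\omega)|\;\leq\;C\,\|\nabla(F_R-F_{R_0})\|_k\;,
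$$
with $C$ independent of $R_0$ and $L$. The number $\zeta_I(T^0_\omega)$ is an average of $L^d$ bounded random variables with mean $\zeta_I(F_{R_0})$. Each of them is independent of all but a bounded number of the others. So it converges in mean to $\zeta_I(F_{R_0})$. Let $L\to\infty$ and then $R_0\to\infty$. Since $Z_L=v_L$ with probability at least $\frac9{10}$, the claim of Step 2 follows.

\medskip\noindent
\emph{Step 3: conclusion.} By Steps 1 and 2, for every large $L$ and all $I$ as in the statement,
$$
(v_L)_I\;=\;\lim_{n\to\infty}(v_{2^nL})_I\;=\;\Ch_I(F)\;.
$$
Choose $\omega$ with $Z_L(\omega)=v_L$ and apply Lemma~\ref{le-transfer} to $[F_{R,\omega}]$. This gives $\kappa_L\in K_*(\Aa)$ with $\Ch_I(\kappa_L)=L^d\Ch_I(F)$. Take integers with $mL^d+m'(L+1)^d=1$ and set $\kappa=m\kappa_L+m'\kappa_{L+1}$. Then $\Ch_I(\kappa)=\Ch_I(F)$, and Proposition~\ref{pr-known}(ii) gives the range.
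\end{proof}

\subsection{Optimality}

For $\Bb=\CM$, the hypothesis follows from a decay rate. With $\|\cdot\|_\HS$ the Hilbert--Schmidt norm, set
$$
\epsilon_R(F)\;=\;\EM\,\big\|\chi_0\big(F-\EM_R(F)\chi_R\big)\big\|_\HS^2\;.
$$
This is the squared distance of the row $F(0,\cdot)$ from the rows that are supported in $B_R$ and depend only on $\omega|_{B_R}$. In particular it is non-increasing in $R$. Since $x+B_R\subset B_{2R}\subset x+B_{3R}$ for $x\in B_R$, summing over rows gives
\begin{equation}\label{eq-eps}
|B_R|\,\epsilon_{3R}(F)\;\leq\;\EM\,\big\|\chi_R\big(F-\EM_{2R}(F)\chi_{2R}\big)\big\|_\HS^2\;\leq\;|B_R|\,\epsilon_R(F)\;.
\end{equation}
Thus $\lambda_R(F)^2\leq|B_R|\,\epsilon_R(F)$, and we obtain the following.

\begin{corollary}\label{co-rate}
If $\Bb=\CM$ and $\epsilon_R(F)=o(R^{-d})$, then the conclusion of Theorem~\ref{th-main} holds.
\end{corollary}

The examples below use the lattice Dirac model in dimension $d-1$,
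$$
h_m(k)\;=\;\sum_{j<d}\gamma_j\sin k_j+\gamma_d\Big(m+\sum_{j<d}(1-\cos k_j)\Big)\;,\qquad|m|<2\;.
$$
Here $\gamma_1,\dots,\gamma_d$ are irreducible Clifford generators, and $J$ is their chirality element if $d$ is even. The model is gapped for $m\neq0$. Its top Chern number is $\pm1$ for $m<0$ and $0$ for $m>0$ \cite[Chapter 2]{PSbook}.

\begin{example}[The rate is optimal for every $d$]
Fix $k_0\in(0,\pi)$ and put $m=\cos k_0-\cos k_d$. This gives the standard Weyl semimetal on $\ZM^d$, with two conical points. The derivatives of order $n$ of $F=\sgn h_m$ are bounded by a constant times the distance to these points to the power $-n$. Hence $F$ is $I$-Sobolev for $I=\{1,\dots,d-1\}$, and $\|F(0,x)\|\leq C|x|^{-d}$. Thus $\epsilon_R(F)=O(R^{-d})$. Averaging over $k_d$ gives $\Ch_I(F)=\pm k_0/\pi$, whereas \eqref{eq-Elliott} allows only integers. \hfill$\diamond$
\end{example}

\begin{example}[Ergodicity is not enough]
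In $d=3$, stack decoupled layers $h_{m_z}$ with i.i.d.\ masses $m_z\in[-1,1]$. Let their density be positive except at $0$, where it vanishes to infinite order. The measure on the contractible space $[-1,1]^\ZM$ is ergodic and has full support, so the range theorem of \cite{PS} allows only integers in a spectral gap. Here the Fermi projection lies in all Sobolev spaces, and $\Ch_{\{1,2\}}=\pm{\rm Prob}(m_0<0)$. \hfill$\diamond$
\end{example}

\begin{example}[Finite dependence is not enough]
Put the three-dimensional chiral model $h_{-1}$ in a small flux $\varphi\neq0$ through the $(1,2)$-plaquettes. The gap stays open, and $\Ch_{\{3\}}\in\ZM\pm\varphi/2\pi$ by \eqref{eq-Elliott}. Conjugate by i.i.d.\ uniformly distributed phases, which does not change the Chern numbers. The resulting bond phases are stationary, since the uniform phases absorb the gauge transformation produced by a shift. Sets of bonds without a common vertex carry independent phases. So the Hamiltonian is a local function of a finitely dependent field with $\theta=0$, but its weak invariant is not an integer. \hfill$\diamond$
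\end{example}

\section{Application to topological insulators}\label{sec-appl}

A \emph{Hamiltonian} is a self-adjoint $\Bb$-valued element $H\in\Mm$ that is $r$-local for some $r$. In the odd case we require $JHJ=-H$ and take the Fermi level $\mu=0$. This includes magnetic tight-binding models with bounded i.i.d.\ potentials and hopping amplitudes. We write $G(x,y;z)=(H-z)^{-1}(x,y)$.

\subsection{Weak invariants in a mobility gap}\label{sec-AM}

\begin{definition}[\cite{AM,PSbook}]
The Fermi level $\mu$ lies in a \emph{mobility gap} if there are $s\in(0,1)$ and $A,\gamma>0$ such that
\begin{equation}\label{eq-AM}
\EM\,\|G(x,y;\mu+\imath\eta)\|^s\;\leq\;A\,e^{-\gamma|x-y|}\;,\qquad0<|\eta|\leq1\;,\quad x,y\in\ZM^d\;.
\end{equation}
The norm is that of $M_N(\Bb)$.
\end{definition}

By the Combes--Thomas estimate, a spectral gap is a special case.

\begin{theorem}[Quantization and stability]\label{th-AM}
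\begin{enumerate}[\rm (i)]
\item Let $\mu$ lie in a mobility gap of $H$, and let $F=\sgn(H-\mu)$. Then there is $\kappa\in K_*(\Aa)$ with
$$
\Ch_I(F)\;=\;\Ch_I(\kappa)\;\in\;\Tt\big(K_0(\Bb\rtimes\ZM^{I^c})\big)\qquad\text{for all admissible }I\;.
$$
For $\Bb=\CM$, the Chern numbers are thus given by \eqref{eq-Elliott} with integers $n_I$.
\item Let $(H_t,\mu_t)$, $t\in[0,1]$, have uniformly bounded norm and range, and satisfy \eqref{eq-AM} with uniform constants. Suppose that $\mu_t$ and all entries $H_{t,\omega}(x,y)$ are continuous in $t$. Then the Chern numbers do not depend on $t$. If $\Bb=\CM$, one may also vary $\theta$ continuously, and then the integers $n_I$, $I\neq\emptyset$, do not depend on $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq-AM}, $\eta\,G(x,x;\mu+\imath\eta)\to0$ in probability, so $\mu$ is almost surely not an eigenvalue. Hence $F$ is a symmetry. Write the Fermi projection as the integral of the resolvent over a rectangle of height $2$ that crosses the real axis at $\mu$ and below the spectrum. By the Combes--Thomas estimate, the bound \eqref{eq-AM} holds on the whole contour after adjusting $A$ and $\gamma$. Also $\|G(x,y;z)\|\leq C|z-\mu|^{-1}$ there. Therefore $\EM\|G(x,y;z)\|\leq C|z-\mu|^{s-1}e^{-\gamma|x-y|}$, which is integrable along the contour. It follows that $F$ is $\Bb$-valued and
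\begin{equation}\label{eq-Fdecay}
\EM\,\|F(x,y)\|\;\leq\;Ce^{-\gamma|x-y|}\;.
\end{equation}
As $\|F(x,y)\|\leq1$, all higher moments obey the same bound. So $F$ is $I$-Sobolev for every $I$.

Let $H'$ be a second bounded random operator of range $r$ whose resolvent obeys the same fractional moment bound. Suppose that its rows with index in $B_\rho$ agree with those of $H$. The resolvent identity, the subadditivity of $t\mapsto t^{s/2}$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-compare}
\EM\,\|G(x,y;z)-G'(x,y;z)\|^{s/2}\;\leq\;C\sum_{|w|>\rho}e^{-\gamma|x-w|/2}\;.
\end{equation}
Apply this to $H'=H_{\omega'}$, where $\omega'$ equals $\omega$ on $B_{2R}$ and is resampled independently outside. Then $\rho=2R-r$, and for $x\in B_R$ the right-hand side is at most $Ce^{-\gamma R/4}$. Multiply by $C|z-\mu|^{s/2-1}$ to pass to the first moment, and integrate over the contour. This gives
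$$
\EM\,\|F_\omega(x,y)-F_{\omega'}(x,y)\|\;\leq\;Ce^{-\gamma R/4}\;,\qquad x\in B_R\;.
$$
The average of $F_{\omega'}$ over the resampled variables is $\EM_{2R}(F)$. Sum over $x\in B_R$ and $y\in B_{2R}$, and use \eqref{eq-Fdecay} for $y\notin B_{2R}$. This shows $\lambda_R(F)\to0$, so Theorem~\ref{th-main} applies.

(ii) The operators $H_{t,\omega}-\mu_t$ are strongly continuous in $t$, and for each $t$ they almost surely have trivial kernel. Hence $F_{t',\omega}\to F_{t,\omega}$ strongly and almost surely as $t'\to t$. By \eqref{eq-zeta}, $\Ch_I(F_t)$ is a sum over $x_1,\dots,x_k\in\ZM^d$ of polynomial coefficients times
$$
\EM\tr\big(JF_t(0,x_1)F_t(x_1,x_2)\cdots F_t(x_k,0)\big)\;.
$$
Each term is continuous in $t$. By \eqref{eq-Fdecay} and H\"older's inequality, the sum converges uniformly. So $\Ch_I(F_t)$ is continuous, also if $\theta$ varies. For fixed $\theta$ it takes values in a countable set, because $\Aa$ is separable, and hence it is constant. For $\Bb=\CM$ the system \eqref{eq-Elliott} is unitriangular, so the integers $n_I$ are continuous in $t$.
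\end{proof}

For $\Bb=C(\Omega_0)$, the norm in \eqref{eq-AM} puts a supremum over the background $\sigma\in\Omega_0$ inside the expectation. For quasicrystals it can be moved outside.

\begin{proposition}\label{pr-quasi}
Let $\Omega_0$ be a subshift with $n(\rho)$ patterns on $B_\rho$, where $\log n(\rho)=o(\rho)$. Suppose that $H_{\sigma,\omega}(x,y)$ depends on $\sigma$ only through $\sigma|_{x+B_r}$, and that \eqref{eq-AM} holds for each fixed $\sigma$ with uniform constants. Then \eqref{eq-AM} holds for $\Bb=C(\Omega_0)$, with exponent $s/2$.
\end{proposition}

\begin{proof}
Choose one element of $\Omega_0$ for each pattern on each $B_\rho$, and let $\sigma_\rho$ be the one that agrees with $\sigma$ on $B_\rho$. At $z=\mu+\imath\eta$,
$$
G_\sigma(0,x)\;=\;G_{\sigma_{|x|}}(0,x)+\sum_{\rho\geq|x|}\big(G_{\sigma_{\rho+1}}(0,x)-G_{\sigma_\rho}(0,x)\big)\;.
$$
As $\sigma$ varies, the pair $(\sigma_\rho,\sigma_{\rho+1})$ takes at most $n(\rho+1)$ values. So \eqref{eq-compare} gives
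$$
\EM\sup_\sigma\|G_\sigma(0,x)\|^{s/2}\;\leq\;C\sum_{\rho\geq|x|}n(\rho+1)\,e^{-\gamma\rho/4}\;\leq\;Ce^{-\gamma|x|/8}\;.
$$
The other entries follow by covariance.
\end{proof}

\subsection{A criterion in terms of the Fermi projections}\label{sec-Fermi}

Here $\Bb=\CM$, and we are in the even case. Let $P_E=\chi(H\leq E)$ and $F_E=1-2P_E$. For a fixed $\beta>d$ put
$$
\Xi(E)\;=\;\sum_{x\in\ZM^d}|x|^\beta\;\EM\,\|P_E(0,x)\|^2\;.
$$

\begin{theorem}\label{th-Fermi}
Let $\Delta$ be a bounded open interval.
\begin{enumerate}[\rm (i)]
\item If $\Xi$ is integrable on $\Delta$, then for almost every $E\in\Delta$ the Chern numbers of $F_E$ exist for all admissible $I$, and they are given by \eqref{eq-Elliott} with integers $n_I$.
\item If $\Xi$ is bounded on $\Delta$, this holds for every $E\in\Delta$. The Chern numbers are then constant on each subinterval on which $E\mapsto\Tt(P_E)$ is continuous.
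\end{enumerate}
\end{theorem}

The hypothesis says nothing about the dependence of $P_E$ on distant random variables. The next lemma shows that this dependence is automatically weak. Let $H'$ and $P'_E$ be obtained by resampling $\omega$ independently outside $B_{2R}$.

\begin{lemma}\label{le-resample}
If $\Xi$ is integrable on $\Delta$, then for each compact interval $\Delta_0\subset\Delta$ and large $R$,
$$
\int_{\Delta_0}\EM\,\|\chi_R(P_E-P_E')\|_\HS^2\,dE\;\leq\;C\,R^{d-\beta}(\log R)^{\beta+3}\;.
$$
\end{lemma}

\begin{proof}
Denote the trace norm by $\|\cdot\|_\TC$, and write $O(R^{-\infty})$ for decay faster than every power. For $\rho\leq3R/2$ and $nr\leq R/2$ we have $\chi_\rho H^n=\chi_\rho H'^n$. Polynomial approximation therefore gives
\begin{equation}\label{eq-smooth}
\|\chi_\rho(\varphi(H)-\varphi(H'))\|_\TC\;=\;O(R^{-\infty})\;,\qquad\rho\leq3R/2\;,
\end{equation}
uniformly for $\varphi$ in bounded subsets of $C^\infty(\RM)$. Choose $f,g\in C_c^\infty(\Delta)$ with values in $[0,1]$, such that $g=1$ on the support of $f$ and $e^Ef(E)$ is a positive constant $c$ near $\Delta_0$. Put $U_t=e^{\imath tH}g(H)^2$, and define $U_t'$ in the same way from $H'$.

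\medskip\noindent
\emph{Step 1: tails of the time evolution.} For $\ell\geq1$ let $q(u)=\sum_{|x|>\ell}\EM\|(e^{\imath uH}g(H))(0,x)\|^2$. Integration by parts gives
$$
e^{\imath uH}g(H)\;=\;-\int e^{\imath uE}\big(\imath u\,g(E)+g'(E)\big)P_E\,dE\;.
$$
By Plancherel's theorem, $\int q(u)(1+u^2)^{-1}du\leq C\ell^{-\beta}$. Write $U_t$ as the product of $e^{\imath(t+u)H}g(H)$ and $e^{-\imath uH}g(H)$, and insert $\chi_{\rho+\ell}+(1-\chi_{\rho+\ell})$ between the factors. For $\rho+2\ell\leq3R/2$, this bounds the left-hand side of \eqref{eq-tail} by $CR^d(q(t+u)+q(-u))$. Averaging over $u\in[0,t]$ gives, for $t\geq1$,
\begin{equation}\label{eq-tail}
\EM\,\|\chi_\rho U_t(1-\chi_{\rho+2\ell})\|_\HS^2\;\leq\;C\,t\,b\;,\qquad b=R^d\ell^{-\beta}\;.
\end{equation}
The same holds for $U'_t$.

\medskip\noindent
\emph{Step 2: doubling the time.} Put
$$
V_t=1-e^{\imath tH}e^{-\imath tH'}\;,\qquad X_t=f(H)V_tf(H')\;,\qquad m(t,\rho)=R^{-\beta}+\EM\,\|\chi_\rho X_t\chi_\rho\|_\TC\;.
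$$
As $1-V_t$ is unitary, $V_tV_t^*=V_t^*V_t=V_t+V_t^*$. Together with \eqref{eq-smooth}, this gives for $\rho\leq3R/2$
\begin{equation}\label{eq-HS}
\EM\,\|\chi_\rho f(H)V_t\|_\HS^2+\EM\,\|V_tf(H')\chi_\rho\|_\HS^2\;\leq\;C\,m(t,\rho)\;.
\end{equation}
Moreover $X_{2t}=X_t+U_tX_tU_t'^*$. Let $\rho'=\rho+2\ell\leq3R/2$, $E_1=\chi_\rho U_t(1-\chi_{\rho'})$ and $E_2=\chi_\rho U'_t(1-\chi_{\rho'})$. Then
$$
\|\chi_\rho X_{2t}\chi_\rho\|_\TC\leq2\|\chi_{\rho'}X_t\chi_{\rho'}\|_\TC+\|E_1\|_\HS\|X_t\chi_{\rho'}\|_\HS+\|\chi_{\rho'}X_t\|_\HS\|E_2\|_\HS+2\|E_1\|_\HS\|E_2\|_\HS\;.
$$
Take expectations and use \eqref{eq-tail} and \eqref{eq-HS}. For $t\geq1$ we get $m(2t,\rho)\leq2m(t,\rho')+C\sqrt{tb\,m(t,\rho')}+Ctb$, and hence
$$
\sqrt{\frac{m(2t,\rho)}{2t}}\;\leq\;\sqrt{\frac{m(t,\rho+2\ell)}{t}}\,+\,C\sqrt b\;.
$$
Next we use the identity
\begin{equation}\label{eq-id}
f(H)V_t\,e^{\imath tH'}\;=\;\big(f(H)-f(H')\big)e^{\imath tH'}-\big(f(H)e^{\imath tH}-f(H')e^{\imath tH'}\big)\;.
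\end{equation}
With \eqref{eq-smooth}, it shows $m(t,3R/2)\leq CR^{-\beta}$ for $1\leq t\leq2$. Every $t\in[1,R^\beta]$ is reached from $[1,2]$ by at most $n=\lceil\beta\log_2R\rceil$ doublings. With $\ell=\lfloor R/4n\rfloor$, the radius decreases by at most $R/2$ in total. Therefore
$$
m(t,R)\;\leq\;Ct\,(R^{-\beta}+n^2b)\;\leq\;C\,t\,R^{d-\beta}(\log R)^{\beta+2}\;,\qquad1\leq t\leq R^\beta\;.
$$
Negative times are treated in the same way.

\medskip\noindent
\emph{Step 3: back to energies.} Let $D(t)=\EM\|\chi_R(f(H)e^{\imath tH}-f(H')e^{\imath tH'})\|_\HS^2$. By \eqref{eq-smooth}, \eqref{eq-HS}, \eqref{eq-id} and Step 2,
$$
D(t)\;\leq\;C(1+|t|)\,R^{d-\beta}(\log R)^{\beta+2}\;,\qquad|t|\leq R^\beta\;.
$$
Also $D(t)\leq CR^d$ for all $t$. Put $\tilde f(E)=e^Ef(E)$. The Fourier transform of $E\mapsto e^{-E}\tilde f(H)P_E$ is $(1-\imath t)^{-1}f(H)e^{\imath tH}$. So Plancherel's theorem gives
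$$
\int e^{-2E}\,\EM\,\big\|\chi_R\big(\tilde f(H)P_E-\tilde f(H')P'_E\big)\big\|_\HS^2\,dE\;=\;\frac1{2\pi}\int\frac{D(t)}{1+t^2}\,dt\;\leq\;CR^{d-\beta}(\log R)^{\beta+3}\;.
$$
For $E\in\Delta_0$, the difference $P_E-c^{-1}\tilde f(H)P_E$ is a fixed smooth function of $H$. One more use of \eqref{eq-smooth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-Fermi}]
(i) We have $\EM\|\chi_RP_E(1-\chi_{2R})\|_\HS^2\leq CR^{d-\beta}\,\Xi(E)$. Together with Lemma~\ref{le-resample} and the first inequality in \eqref{eq-eps}, this gives
$$
\int_{\Delta_0}R^d\,\epsilon_{3R}(F_E)\,dE\;\leq\;CR^{d-\beta}(\log R)^{\beta+3}\;.
$$
The right-hand side is summable over dyadic $R$. Since $\epsilon_R$ is monotone, $\epsilon_R(F_E)=o(R^{-d})$ for almost every $E$.

For the Sobolev condition, take a smooth dyadic decomposition $P_E=\sum_{n\geq0}a_n$ in the variable $x-y$. The multipliers involved are averages of the dual torus action against kernels bounded in $L^1$. Hence $\|a_n\|\leq C$, and Bernstein's inequality $\|\partial_ja_n\|_d\leq C2^n\|a_n\|_d$ holds. For $n\geq1$ we have $\|a_n\|_d^d\leq C\|a_n\|_2^2\leq C2^{-n\beta}\,\Xi(E)$, and therefore
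\begin{equation}\label{eq-dyadic}
\|\partial_ja_n\|_d\;\leq\;C\,2^{n(1-\beta/d)}\,\Xi(E)^{1/d}\;.
\end{equation}
So $\partial_jP_E\in L^d(\Mm)$ whenever $\Xi(E)<\infty$. Now Corollary~\ref{co-rate} applies.

(ii) Since $\|P_E-P_{E'}\|_2^2=|\Tt(P_E)-\Tt(P_{E'})|$, the map $E\mapsto P_E\in L^2(\Mm)$ is right-continuous, and it is continuous wherever $\Tt(P_E)$ is. The same is true for each $\partial_ja_n\in L^d(\Mm)$. The bound \eqref{eq-dyadic} is now uniform, so it is also true for $\partial_jP_E$, and hence for the Chern numbers. The vectors allowed by \eqref{eq-Elliott} form a closed discrete set. Both claims therefore follow from (i).
\end{proof}

\begin{remark}
Two extensions are not proved here. First, we do not know whether a Sobolev condition on the Fermi projection at a single energy suffices for i.i.d.\ disorder. Theorem~\ref{th-Fermi} uses an interval of energies, and for this reason the chiral class is covered only through Theorem~\ref{th-AM} and Corollary~\ref{co-rate}. Second, Proposition~\ref{pr-quasi} does not cover backgrounds with a continuous hull, such as quasiperiodic potentials. For these, \eqref{eq-AM} has to be assumed in the norm of $\Bb$, which is more restrictive than a bound uniform in the background. \hfill$\diamond$
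\end{remark}

\end{document}
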